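\documentclass[11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\ba}{\boldsymbol{a}}
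\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[$k$-means in Wasserstein space]{Convergence rates for $k$-means in Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $k$-means clustering of $n$ i.i.d.\ random probability measures on a ball of $\R^d$ under the 2-Wasserstein distance. For data in a Hilbert space the minimax excess risk is of order $n^{-1/2}$, whereas entropy bounds in the Wasserstein space give exponents that vanish as $d$ grows. We show that for every $k \ge 2$ the optimal dimension-free exponent is $1/3$. With no assumption on the law of the measures, a compressed version of empirical $k$-means has excess risk $O((kd\log^2 n/n)^{1/3})$. Conversely, for large $d$ no estimator has worst-case excess risk of smaller order than $n^{-1/3-13/d}$, and the parametric rate is unattainable once $d > 70$. A refined upper bound shows that the correction to $1/3$ is of exact order $1/d$, and that the parametric rate holds up to logarithms for $d \le 4$. The exponent $1/3$ also governs the empirical $k$-means cost. The upper bounds adapt a one-sided duality and discretization argument that Kato and Wang developed for the Gromov-Wasserstein distance. The lower bounds embed a Reed-Muller code into Euclidean transport problems.
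\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Images, documents and cytometry samples are often represented as probability measures, and a standard way to cluster such data is $k$-means under the 2-Wasserstein distance $W_2$ \cite{YWWL17,HNY17,dB19,ZCY22}. Let $\calX \subset \R^d$ be the closed ball of diameter one centered at the origin, and let $P$ be a Borel probability measure on the space $\calP(\calX)$ of probability measures on $\calX$. The risk of a \textit{codebook} $\brho = (\rho_1,\dots,\rho_k) \in \calP(\calX)^k$ and the \textit{$k$-means cost} of $P$ are
\begin{equation}
R_P(\brho) := \int \min_{1 \le j \le k} W_2^2(\rho_j,\mu) \, dP(\mu) \quad \text{and} \quad V_k(P) := \inf_{\brho \in \calP(\calX)^k} R_P(\brho).
\label{eq: risk}
\end{equation}
For $k=1$, the minimizers are the Wasserstein barycenters of $P$ \cite{AC11}. The basic statistical problem is to find the order of the minimax excess risk
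\[
\calM_{n,k,d} := \inf_{\tilde{\brho}} \sup_P \E\big[ R_P(\tilde{\brho}) - V_k(P) \big],
\]
where $\tilde{\brho}$ ranges over all, possibly randomized, estimators based on $n$ independent draws from $P$.

Two cases are understood. When $d=1$, the Wasserstein space is isometric to a convex subset of a Hilbert space, and the rate $n^{-1/2}$ follows from \cite{BDL08}. When $k=1$, the risk is convex, and stochastic mirror descent on a fine grid gives $n^{-1/2}$ up to a logarithm in every dimension; cf.\ \cite{Dvi22}. For $k \ge 2$ and $d \ge 2$, the space is curved and the risk is nonconvex. Consistency is known \cite{dB19,Jaf22}, but to our knowledge the only general rates are those implied by metric entropy, whose exponents are of order $1/d$. It has therefore been open whether Wasserstein $k$-means can be learned at the parametric rate or suffers from the curse of dimensionality. We show that neither is true.

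Our first result removes the curse of dimensionality. We construct an estimator whose excess risk is at most a universal constant times $(kd \log^2 n/n)^{1/3}$, for every $P$. The observed measures may be discrete or singular, optimal codebooks need not be unique, and clusters need not be separated. The same bound holds for the error of the empirical $k$-means cost, both in expectation and with high probability.

The proof starts from an idea that Kato and Wang \cite{KW25} used for the Gromov-Wasserstein (GW) distance, which is also an infimum of optimal transport (OT) costs over a parameter. They treat the two signs of the error separately. One sign needs only a single population minimizer. The other needs only dual potentials at finitely many parameter values, because the discretization error is measured on the costs and not on the potentials. Our parameter is infinite-dimensional, so an ordinary net is too large. We replace it by a one-sided net that is generated by the dual potentials themselves.

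Our second result shows that $1/3$ is the correct exponent. Together with a refinement of the upper bound, it gives, for fixed $k \ge 2$ and $d \ge 41$,
\begin{equation}
n^{-\frac{1}{3}-\frac{13}{d}} \lesssim \calM_{n,k,d} \lesssim n^{-\frac{1}{3}-\frac{4}{9d}}.
\label{eq: summary}
\end{equation}
Thus, in high dimensions, passing from one center to two changes the rate polynomially, and so does passing from clustering points to clustering measures. We do not determine the exact exponent for an individual $d \ge 5$, nor whether the empirical risk minimizer attains our bounds without compression.

\subsection{Literature review}
For Euclidean $k$-means, consistency goes back to \cite{Pol81}. Minimax lower bounds of order $n^{-1/2}$ were proved in \cite{BLL98} for $k \ge 3$ and in \cite{Ant05} for $k \ge 2$. Upper bounds of the same order hold in any Hilbert space \cite{BDL08}. They use the inner product to reduce the problem to a linear function class, and this reduction is not available for $W_2$ when $d \ge 2$. Consistency of $k$-means in the Wasserstein space was established in \cite{dB19,Jaf22}, while \cite{ZCY22} studied exact recovery of well-separated clusters of Gaussian measures.

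Rates in the Wasserstein space have mostly concerned barycenters. Entropy-based bounds appear in \cite{ALP20}, and parametric rates under strong regularity of the transport maps appear in \cite{LPRS23}. The rate $n^{-1/30}$ in $W_2$ was obtained in \cite{CDM24} under conditions on the densities and supports; see \cite{LZC26} for smoothed estimators. For infima of OT costs over a finite-dimensional parameter, see \cite{ZGMS24,KW25}. Rates for more general GW distances were recently obtained in \cite{LOW26}. None of these works covers (\ref{eq: risk}) with $k \ge 2$.

Several of our tools come from learning theory and theoretical computer science. The one-sided net is built by the multiplicative weights method for convex feasibility \cite{AHK12}, used to produce short descriptions as in \cite{HR10}, and it is analyzed as a sample compression scheme \cite{LW86}. We also use the fact that a bounded nonnegative gap with small mean has small variance, which plays a similar role for convex risks in \cite{CLY24}. On the lower bound side, codes were used in \cite{Fel16} to make empirical minimizers of convex risks overfit, and \cite{BDG19} connected failure of uniform convergence to locally decodable codes. The property of Reed-Muller codes that we need is classical \cite{Yek12}, as is the representation of a modular sum by a flow in a layered graph; cf.\ \cite{Yan91}. What is new is their realization by quadratic Euclidean transport, and the use of a second center to obtain a lower bound for all estimators.

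Dense Max-Cut and constraint satisfaction offer an instructive comparison. Their best known sampling error was for a long time $n^{-1/4}$, which is also what a plain union bound over our net gives. It was recently improved to $n^{-1/2}$ \cite{BK26,BW26}. By (\ref{eq: summary}), the analogous improvement is impossible here.

\subsection{Organization}
Section \ref{sec: preliminaries} recalls OT duality and explains the argument of \cite{KW25}. Section \ref{sec: main} states the upper bounds, the minimax lower bounds and a deviation inequality. These are proved in Section \ref{sec: proofs}, using the tools collected in Appendix \ref{sec: tools}.

\subsection{Notation}
We write $a \wedge b$ and $a \vee b$ for the minimum and maximum, $a_+ = a \vee 0$, and $\|\cdot\|$ for the Euclidean norm. The space $\CC^2$ is identified with $\R^4$ and carries the real inner product. The point mass at $x$ is $\delta_x$, and $f_{\#}\mu$ is the image of $\mu$ under $f$. We use $\KL$ for relative entropy and $d_{\mathrm{TV}}(\mu,\nu) = \sup_A |\mu(A)-\nu(A)|$ for total variation. For a function $h$ on $\calP(\calX)$, we abbreviate $\int h \, dP$ to $Ph$. The symbols $\lesssim, \gtrsim$ and $\asymp$ hide positive constants that never depend on $n$ or $P$. Their other dependencies are specified where they occur.

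\section{Preliminaries}
\label{sec: preliminaries}
Let $n \ge 3$, let $\mu_1,\dots,\mu_n$ be i.i.d.\ with law $P$, and set $P_n := n^{-1}\sum_{i=1}^n \delta_{\mu_i}$.

\subsection{Optimal transport}
For $\rho,\mu \in \calP(\calX)$, $W_2^2(\rho,\mu)$ is the minimum of $\int \|x-y\|^2 \, d\pi(x,y)$ over all couplings $\pi$ of $\rho$ and $\mu$. The metric space $(\calP(\calX),W_2)$ is compact and has diameter one, so
\begin{equation}
|W_2^2(\rho,\mu) - W_2^2(\rho',\mu)| \le 2W_2(\rho,\rho').
\label{eq: lipschitz}
\end{equation}
By Kantorovich duality \cite[Theorem 5.10]{Vil09}, for any $a,\mu \in \calP(\calX)$ there are continuous functions $\phi,\psi$ on $\calX$ such that
\[
\phi(x) = \min_{y \in \calX}\{ \|x-y\|^2 - \psi(y) \} \quad \text{and} \quad W_2^2(a,\mu) = \int \phi \, da + \int \psi \, d\mu.
\]
We fix one such \textit{dual potential} $\phi = \phi_{a,\mu}$ for each pair. Since $(\phi,\psi)$ remains feasible when $a$ is changed,
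\begin{equation}
W_2^2(\rho,\mu) \ge W_2^2(a,\mu) + \int \phi_{a,\mu} \, d(\rho-a), \quad \rho \in \calP(\calX).
\label{eq: dual}
\end{equation}
The formula for $\phi$ shows that $\max \phi - \min \phi \le 1$, and that $\|\cdot\|^2-\phi$ belongs to the class $\calF$ of convex $1$-Lipschitz functions on $\calX$. Also $\|\cdot\|^2 \in \calF$. Hence (\ref{eq: dual}) implies
\begin{equation}
|W_2^2(\rho,\mu) - W_2^2(\rho',\mu)| \le 2\|\rho-\rho'\|_{\calF}, \quad \text{where} \ \ \|\rho-\rho'\|_{\calF} := \sup_{f \in \calF}\left| \int f \, d(\rho-\rho') \right|.
\label{eq: ipm}
\end{equation}

\subsection{Wasserstein $k$-means}
The loss of a codebook is
\[
g_{\brho}(\mu) := \min_{1 \le j \le k} W_2^2(\rho_j,\mu) \in [0,1],
\]
so that $R_P(\brho) = Pg_{\brho}$. By compactness, $V_k(P)$ is attained at some $\brho^\star$. Centers that put mass outside $\calX$ bring no advantage, because projecting them onto $\calX$ does not increase any loss. For the same reason, $\calM_{n,k,d}$ is nondecreasing in $d$.

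We fix a $(1/n)$-net $\calG \subset \calX$ of cardinality $N \le (n+1)^d$, and let $\hat{\brho} = (\hat{\rho}_1,\dots,\hat{\rho}_k)$ minimize $P_ng_{\brho}$ over $\calP(\calG)^k$. By (\ref{eq: lipschitz}),
\begin{equation}
P_ng_{\hat{\brho}} \le V_k(P_n) + 2/n.
\label{eq: grid}
\end{equation}

\subsection{The argument for GW and challenges with an infinite-dimensional parameter}
Up to moment terms, the squared quadratic GW distance equals $\inf_A \{ 32\|A\|_{\mathrm{F}}^2 + T_A \}$, where $A$ is a matrix and $T_A$ is an OT cost depending on $A$ \cite{ZGMS24}. In \cite{KW25}, the empirical infimum is bounded from above by inserting a population minimizer. To bound it from below, $A$ is rounded to a finite net, each $T_A$ is minorized through its dual potentials, and a variance-sensitive maximal inequality is applied to the resulting finite class. No continuity of the potentials in $A$ is required.

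The first half carries over at once:
\begin{equation}
V_k(P_n) - V_k(P) \le (P_n-P)g_{\brho^\star}.
\label{eq: easy side}
\end{equation}
The difficulty lies in the net. Up to logarithms, the $\varepsilon$-entropy of $\calP(\calX)$ is of order $\varepsilon^{-d}$ under $W_2$, and using (\ref{eq: ipm}) only reduces the bound to $\varepsilon^{-d/2}$. The resulting rate is $n^{-2/d}$ for $d>4$.

However, a lower bound on an infimum does not require net points that approximate the loss. It is enough that every codebook be \textit{dominated} by a net point, in the sense that the loss of the net point is larger by at most $\varepsilon$ on each observation. We will see that (\ref{eq: dual}) produces such a net with log-cardinality of order $kd\varepsilon^{-2}\log^2 n$. As in \cite{KW25}, nothing has to be known about how $\phi_{a,\mu}$ varies with $a$.

\section{Main results}
\label{sec: main}
\subsection{Upper bounds}
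Set
\[
\varphi_n := \left( \frac{kd\log^2 n}{n} \right)^{1/3},
\]
and let $\varepsilon$ be the largest of $1,\frac12,\frac14,\dots$ that does not exceed $\varphi_n$. We compress each center $\hat{\rho}_j$ as follows. Start with the uniform distribution $a$ on $\calG$. As long as some observation satisfies
\[
W_2^2(a,\mu_i) > W_2^2(\hat{\rho}_j,\mu_i) + \varepsilon,
\]
multiply $a$ by $\exp(-4\varepsilon\phi_{a,\mu_i})$ and normalize. This stops after at most $(\log N)/(2\varepsilon^2)$ updates. The $k$ resulting measures form the \textit{compressed codebook}.\footnote{To ensure measurability, the observations are first rounded to a fixed finite $(1/n)$-net of $\calP(\calX)$; see Section \ref{sec: proof upper}.} For an estimator $\tilde{\brho}$, define
\[
\Delta_n := \big\{ R_P(\tilde{\brho}) - V_k(P) \big\} \vee \big| V_k(P_n) - V_k(P) \big|.
\]

\begin{theorem}[Upper bound with a dimension-free exponent]
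\label{thm: upper}
For all $k,d \ge 1$, the compressed codebook satisfies
\[
\sup_P \E[\Delta_n] \lesssim \varphi_n,
\]
with a universal constant.
\end{theorem}

A union bound over the possible outputs would give $\varepsilon + (\varepsilon^2 n)^{-1/2}$ up to logarithms, hence only $n^{-1/4}$. The improvement comes from the optimality of $\hat{\brho}$. A dominating codebook cannot be much worse than $\hat{\brho}$ on any observation, and it cannot be better on average. The two losses are therefore within $2\varepsilon$ in $L^1(P_n)$, even when the codebooks are far apart. This makes it possible to chain over dyadic values of $\varepsilon$.

In a fixed dimension, we can gain a little more by keeping the iterates close to $\hat{\rho}_j$ in $\|\cdot\|_{\calF}$.

\begin{proposition}[Upper bound in fixed dimension]
\label{prop: fixed}
Let $\beta = 1/2$ if $d \le 4$, and $\beta = d/(3d-4)$ if $d > 4$. There is an estimator such that
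\[
\sup_P \E[\Delta_n] \lesssim n^{-\beta}\log^3 n,
\]
with a constant depending only on $k$ and $d$.
\end{proposition}

Euclidean $k$-means is the special case in which the observations are point masses. By \cite{BLL98,Ant05}, the proposition therefore gives the minimax rate up to logarithms for $d \le 4$ and $k \ge 2$. For $d>4$ we have $\beta > \frac13 + \frac{4}{9d}$, which yields the right half of (\ref{eq: summary}).

\subsection{Minimax lower bounds}

\begin{theorem}[Minimax lower bound]
\label{thm: lower}
For $k \ge 2$ and $d \ge 41$,
\[
\calM_{n,k,d} \gtrsim n^{-\frac{d+40}{3d+10}},
\]
with a constant depending only on $k$ and $d$.
\end{theorem}

The exponent is at most $\frac13+\frac{13}{d}$, and it is smaller than $\frac12$ when $d > 70$. We have not optimized these numbers. Since $\calM_{n,k,d}$ is nondecreasing in $d$, Theorems \ref{thm: upper} and \ref{thm: lower} imply that, for fixed $k \ge 2$,
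\[
\calM_{n,k,d_n} = n^{-1/3+o(1)} \quad \text{whenever $d_n \to \infty$ and $d_n = n^{o(1)}$}.
\]

We outline the construction, ignoring factors of size $K^{O(1/d)}$, where $K$ is a large parameter. Most observations come from a law with many barycenters, which can store any string of $K$ symbols. With two centers available, it is better by about $K^{-1/2}$ to store a definite string than to average over strings. The remaining observations have total probability about $K^{-1/2}$. Each of them is a transport problem that decodes one entry of a message from the stored string and compares it with a hidden value. A Reed-Muller codeword passes all of the roughly $K$ comparisons. An estimator has to guess the entries that it has not observed, and it needs $n \approx K^{3/2}$ observations to see most of them. Until then, its excess risk is about $K^{-1/2} \approx n^{-1/3}$.

The same construction shows that the exponent $1/3$ cannot be improved for the empirical cost.

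\begin{proposition}[Bias of the empirical cost]
\label{prop: bias}
For $d \ge 41$,
\[
\sup_P \big\{ V_2(P) - \E[V_2(P_n)] \big\} \gtrsim n^{-\frac{d+40}{3d-10}},
\]
with a constant depending only on $d$.
\end{proposition}

\subsection{Deviation inequality}

\begin{theorem}[Deviation inequality]
\label{thm: deviation}
There is a universal constant $C$ such that, for every $P$, the compressed codebook satisfies
\[
\Prob\left( \Delta_n > C\Big( \varphi_n + \sqrt{\frac{t}{n}} + \frac{t\log n}{n} \Big) \right) \le 2e^{-t}, \quad t>0.
\]
\end{theorem}

Taking $t = 2\log n$ and using the Borel-Cantelli lemma, we see that $\Delta_n = O(\varphi_n)$ almost surely.

\section{Proofs}
\label{sec: proofs}

\subsection{Proof of Theorem \ref{thm: upper}}
\label{sec: proof upper}
Fix a finite $(1/n)$-net of $(\calP(\calX),W_2)$ and a Borel nearest-point map onto it. Applying this map to the observations changes every loss by at most $2/n$, and hence changes $\Delta_n$ by at most $4/n$. All our estimators begin with this rounding. We may thus assume that $P$ is supported in a fixed finite set, so that every choice made below is measurable.

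Let $\calC \subset \calP(\calG)$ be nonempty, closed and convex, and let $\Pi_{\calC}$ be the entropy projection onto $\calC$ (Lemma \ref{lem: projection}). Given $\varepsilon>0$ and a string $\mathbf{i} = (i_1,\dots,i_T)$ of indices in $\{1,\dots,n\}$, let $a_0$ be the projection of the uniform distribution on $\calG$, and define
\[
a_{r}' (x) \propto a_{r-1}(x)\exp\big( -4\varepsilon\phi_{a_{r-1},\mu_{i_r}}(x) \big), \quad a_r := \Pi_{\calC}(a_r'), \quad r = 1,\dots,T.
\]
The projection exists because $a_{r-1} \in \calC$ and $\KL(a_{r-1} \mid a_r')<\infty$. Write $a(\calC,\varepsilon,\mathbf{i}) := a_T$. This measure depends on the sample only through $\mu_{i_1},\dots,\mu_{i_T}$. The first lemma says that such measures form a one-sided net.

\begin{lemma}
\label{lem: net}
For every $\rho \in \calC$, there is a string $\mathbf{i}$ of length at most $(\log N)/(2\varepsilon^2)$ such that $a = a(\calC,\varepsilon,\mathbf{i})$ satisfies
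\[
W_2^2(a,\mu_i) \le W_2^2(\rho,\mu_i) + \varepsilon, \quad i=1,\dots,n.
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem: projection} gives $\KL(\rho \mid a_0) \le \log N$. Suppose that $a_{r-1}$ violates one of the inequalities, and let $i_r$ be the first violated index. Write $\phi = \phi_{a_{r-1},\mu_{i_r}}$. By (\ref{eq: dual}), $\int \phi \, d(\rho-a_{r-1}) < -\varepsilon$. Since $\phi$ takes values in an interval of length one, Hoeffding's lemma yields
\[
\begin{split}
\KL(\rho \mid a_r') - \KL(\rho \mid a_{r-1}) &= 4\varepsilon\int \phi \, d\rho + \log\int e^{-4\varepsilon\phi} \, da_{r-1} \\
&\le 4\varepsilon\int \phi \, d(\rho-a_{r-1}) + 2\varepsilon^2 < -2\varepsilon^2.
\end{split}
\]
Moreover, $\KL(\rho \mid a_r) \le \KL(\rho \mid a_r')$. As relative entropy is nonnegative, at most $(\log N)/(2\varepsilon^2)$ such steps can occur.
\end{proof}

The next lemma contains the chaining argument, in a form that also covers Proposition \ref{prop: fixed}.

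\begin{lemma}
\label{lem: chain}
Let $L \ge 0$ be an integer. For $0 \le l \le L$, let $\mathfrak{C}_l$ be a deterministic cover of $\calP(\calG)$ by at most $N^{4^l}$ nonempty closed convex subsets. Assume that
\[
\sup_{\mu \in \calP(\calX)}|W_2^2(\rho,\mu)-W_2^2(\rho',\mu)| \le b_l
\]
whenever $\rho$ and $\rho'$ belong to the same member of $\mathfrak{C}_l$. Set $B_0 = 1$ and $B_l = b_l+b_{l-1}$ for $l \ge 1$. Let $\ba_l$ be the codebook obtained by applying Lemma \ref{lem: net} to each $\hat{\rho}_j$, with $\varepsilon = 2^{-l}$ and with a member of $\mathfrak{C}_l$ containing $\hat{\rho}_j$. Then, for $\tilde{\brho} = \ba_L$ and any $t>0$, with probability at least $1-2e^{-t}$,
\begin{equation}
\Delta_n \lesssim 2^{-L} + \frac1n + \sqrt{\frac{t}{n}} + \sum_{l=0}^L \left\{ \sqrt{B_l2^{-l}\Big(4^l\varphi_n^3+\frac{t}{n}\Big)} + B_l\Big(4^l\varphi_n^3+\frac{t}{n}\Big) \right\}.
\label{eq: chain tail}
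\end{equation}
Consequently,
\begin{equation}
\E[\Delta_n] \lesssim 2^{-L} + n^{-1/2} + \sum_{l=0}^L \Big\{ \sqrt{B_l2^{l}\varphi_n^3} + B_l4^l\varphi_n^3 \Big\}.
\label{eq: chain mean}
\end{equation}
The constants are universal.
\end{lemma}

\begin{proof}
Write $\hat{g} = g_{\hat{\brho}}$ and $g_l = g_{\ba_l}$. Taking the minimum over the centers in Lemma \ref{lem: net} shows that
\[
u_l := \hat{g} + 2^{-l} - g_l \ge 0 \quad \text{at } \mu_1,\dots,\mu_n.
\]
Since $\ba_l \in \calP(\calG)^k$, the optimality of $\hat{\brho}$ gives $P_nu_l \le 2^{-l}$. It follows that
\[
P_n|g_l-\hat{g}| \le 2^{-l} + P_nu_l \le 2 \cdot 2^{-l}.
\]
In addition, $|g_l-\hat{g}| \le b_l$ on all of $\calP(\calX)$. The increments $h_0 := g_0$ and $h_l := g_l-g_{l-1}$ therefore satisfy
\begin{equation}
|h_l| \le B_l \quad \text{and} \quad P_nh_l^2 \le 6B_l2^{-l}.
\label{eq: increments}
\end{equation}

Call a list of $k$ pairs $(\calC,\mathbf{i})$ a \textit{description of level $l$} if each $\calC$ belongs to $\mathfrak{C}_l$ and each $\mathbf{i}$ has length at most $T_l := 4^l(\log N)/2$. There are at most $\{ N^{4^l}(n+1)^{T_l} \}^k$ such descriptions. Each determines a codebook using at most $kT_l$ observations. Let $\calJ_l$ be the set of pairs of descriptions of levels $l$ and $l-1$. To each pair, associate the difference of the two loss functions, truncated to $[-B_l,B_l]$. For $l=0$, use single descriptions and their loss functions. By (\ref{eq: increments}), $h_l$ is one of the associated functions. Each of them depends on at most $2kT_l$ observations, and
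\[
\log|\calJ_l| + 2kT_l + l + 1 \lesssim 4^lkd\log^2 n = 4^ln\varphi_n^3.
\]
Apply Lemma \ref{lem: compression} at level $l$, with $v = 6B_l2^{-l}$ and with $t+l+1$ in place of $t$. Since $g_L = \sum_{l=0}^L h_l$ and $\sum_{l \ge 0} e^{-t-l-1} \le e^{-t}$, we find that, with probability at least $1-e^{-t}$, $(P-P_n)g_L$ is at most a universal constant times the sum in (\ref{eq: chain tail}).

Next, $P_nu_L \ge 0$ and (\ref{eq: grid}) imply
\[
V_k(P) \le R_P(\ba_L) \le V_k(P_n) + 2/n + 2^{-L} + (P-P_n)g_L.
\]
Combining this with (\ref{eq: easy side}) gives
\[
\Delta_n \le 2/n + 2^{-L} + \big( (P-P_n)g_L \big)_+ + \big( (P_n-P)g_{\brho^\star} \big)_+.
\]
By Hoeffding's inequality, the last term is at most $\sqrt{t/(2n)}$ with probability at least $1-e^{-t}$. This proves (\ref{eq: chain tail}). The right-hand side of (\ref{eq: chain tail}) is at most $1+t$ times its value at $t=1$, and $1/n \le \varphi_n^3$. Integrating the tail gives (\ref{eq: chain mean}).
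\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: upper}]
Since $\Delta_n \le 1$, we may assume $\varphi_n < 1$. Take $\mathfrak{C}_l = \{ \calP(\calG) \}$ and $b_l = 1$ for all $l$, and let $L$ be the smallest integer with $2^{-L} \le \varphi_n$. The projections are then the identity, and $\ba_L$ is the compressed codebook. Both series in (\ref{eq: chain mean}) are geometric, and $2^L \le 2/\varphi_n$. Hence
\[
\E[\Delta_n] \lesssim \varphi_n + n^{-1/2} + \sqrt{2^L\varphi_n^3} + 4^L\varphi_n^3 \lesssim \varphi_n. \qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop: fixed}}
Constants here depend only on $k$ and $d$. Put $\alpha = 4/(d \vee 4)$, so that $(3-\alpha)\beta = 1$. Let $L$ be the smallest integer with $2^{-L} \le n^{-\beta}$.

Fix $l \le L$ and set $m = 4^l$. By Lemma \ref{lem: convex}, every $\rho \in \calP(\calG)$ is within $\|\cdot\|_{\calF}$-distance $r_m$ of the empirical measure of some $m$ points of $\calG$. Let $\mathfrak{C}_l$ consist of the closed $\|\cdot\|_{\calF}$-balls in $\calP(\calG)$ of radius $r_m$ around these empirical measures. There are at most $N^m$ such balls, and they are convex. By (\ref{eq: ipm}), we may take $b_l = 4r_m$, which gives $B_l \lesssim 2^{-\alpha l}\log n$. Now (\ref{eq: chain mean}) yields
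\[
\E[\Delta_n] \lesssim n^{-\beta} + (L+1)\sqrt{\frac{2^{(1-\alpha)L}\log^3 n}{n}} + \frac{2^{(2-\alpha)L}\log^3 n}{n} \lesssim n^{-\beta}\log^3 n,
\]
because $2^{(3-\alpha)L} \asymp n$ and $L \lesssim \log n$. \qed

\subsection{Proof of Theorem \ref{thm: lower}}
\label{sec: proof lower}
We carry out the construction in a large ball and rescale at the end. Let $D = d-5$, and write points of $\R^d = \R^{D+1} \times \CC^2$ as $(w,z)$ with $z = (z_0,z_1)$. Let $p \ge 5$ be a prime, let $\Gamma \subset \CC$ be the group of $2p$-th roots of unity, and set
\[
K := p^{D+1}, \quad \kappa := 1-\cos\frac{\pi}{p} \asymp p^{-2}, \quad \varepsilon := \frac{\kappa}{8}, \quad \sigma_0 := \frac{2\varepsilon}{\sqrt{K}}, \quad \tau := \frac{\kappa}{4p^2}.
\]
Distinct elements of $\Gamma$ are at squared distance at least $2\kappa$, and $2\kappa \le 1$. The set of \textit{sites} is
\[
U := \{0,\dots,2p^2-1\}^D \times \{0,\dots,p-1\}.
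\]
The \textit{class} $[s] \in \F_p^{D+1}$ of a site $s = (u,t)$ is its reduction modulo $p$. The $K$ classes have equal size.

For $\gamma: U \to \Gamma$, let $\rho_\gamma$ be the uniform distribution on
\[
Z_\gamma := \big\{ (20s,\alpha,\alpha\gamma(s)) : s \in U, \ \alpha \in \Gamma \big\}.
\]
We call $\gamma$ \textit{periodic} if it is constant on each class. Let $\calI$ be the set of probability measures that are supported in some $Z_\gamma$ and whose $w$-marginal is uniform on $20U$. This set is compact. For $\brho = (\rho_1,\rho_2)$, define
\[
\sfd(\brho) := \max_{j=1,2} \, \min_{\rho \in \calI} W_2(\rho_j,\rho).
\]

We need three lemmas. The first concerns a single site. Let $\omega$ be a random variable that equals $0$ with probability $1/2$ and each of $\pm 1,\pm \mathrm{i}$ with probability $1/8$. Then $\E[\omega]=0$ and $\Var(\re(m\bar{\omega})) = |m|^2/4$ for $m \in \CC$. Put $y_0 := (0,2) \in \CC^2$, and $y_\omega := (2,\varepsilon\omega)$ for $\omega \ne 0$. Let $\nu_\omega$ be the uniform distribution on the orbit $\Gamma y_\omega$, and set
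\[
\psi_\omega(z) := \dist(z,\Gamma y_\omega)^2 - 2 - \varepsilon^2|\omega|^2 = \|z\|^2 + 2 - 2\max_{\beta \in \Gamma}\langle z,\beta y_\omega \rangle.
\]

\begin{lemma}
\label{lem: local}
On the ball $\{ \|z\| \le 3 \}$, each $\psi_\omega$ is $12$-Lipschitz, and
\[
\E[\psi_\omega(z)] \ge \frac{\varepsilon}{20}\dist(z,\Gamma^2)^2.
\]
For $z = (\alpha,\alpha\gamma) \in \Gamma^2$, we have $\psi_\omega(z) = -2\varepsilon\re(\gamma\bar{\omega})$.
\end{lemma}

\begin{proof}
The Lipschitz bound holds because $\|y_\omega\| \le 3$. For the last claim, we may take $\alpha = 1$ by invariance. If $\omega=0$, the maximum over $\beta$ equals $2$. If $\omega \ne 0$, then $\beta=1$ gives the value $2+\varepsilon\re(\gamma\bar{\omega}) \ge 2-\varepsilon$, and any other $\beta$ gives at most $2-2\kappa+\varepsilon < 2-\varepsilon$. The formula follows.

For the remaining claim, fix $z$, choose a maximizer $\beta_\omega$ for each value of $\omega$, and set
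\[
y := \E[\beta_\omega y_\omega] = \Big( \frac14\sum_{\omega \ne 0}\beta_\omega, \ \beta_0 + \frac{\varepsilon}{8}\sum_{\omega \ne 0}\beta_\omega\omega \Big).
\]
Then $\E[\psi_\omega(z)] = \|z-y\|^2 + 2-\|y\|^2$. If the four numbers $\beta_\omega$ with $\omega \ne 0$ coincide, then $y \in \Gamma^2$, and $\E[\psi_\omega(z)] \ge \dist(z,\Gamma^2)^2$. Otherwise, at least six ordered pairs among them differ, so
\[
\|y\|^2 \le 1-\frac{6\kappa}{16} + \Big(1+\frac{\varepsilon}{2}\Big)^2 \le 2-\varepsilon.
\]
In this case $\E[\psi_\omega(z)] \ge \varepsilon$, which suffices because $\dist(z,\Gamma^2)^2 \le (3+\sqrt2)^2 \le 20$.
\end{proof}

Let $\xi = (\xi_c)_{c \in \F_p^{D+1}}$ consist of independent copies of $\omega$, and let $Q$ be the law of the random measure
\[
\mu_\xi := \frac{1}{|U|}\sum_{s \in U}\delta_{20s} \otimes \nu_{\xi_{[s]}}.
\]
The second lemma shows that periodic functions give nearly optimal codebooks for $Q$, and that every nearly optimal codebook is close to $\calI$.

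\begin{lemma}
\label{lem: rigidity}
There are universal constants $c_1 \in (0,1)$ and $C_1$, and a number $R_0$, such that:
\begin{enumerate}
\item[(i)] $R_Q(\rho_\gamma,\rho_{-\gamma}) \le R_0 + C_1/(\varepsilon K)$ for every periodic $\gamma$;
\item[(ii)] $R_Q(\brho) \ge R_0 + c_1\sigma_0\big(1 \wedge \sfd(\brho)^2\big) - C_1/(\varepsilon K)$ for every pair $\brho$ of compactly supported probability measures on $\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be standard normal, and define
\[
M(\xi) := 2+\frac{\varepsilon^2}{K}\sum_c|\xi_c|^2, \quad R_0 := \E[M(\xi)] - \sigma_0\E[G_+].
\]

\underline{Proof of (i)}. At a site $s$ with $\xi_{[s]} = \omega$, send $(\alpha,\alpha\gamma(s))$ to $\alpha y_\omega$ if $\omega \ne 0$, and to $\alpha\gamma(s)y_0$ if $\omega=0$. This defines a coupling of $\rho_\gamma$ and $\mu_\xi$. Writing $\gamma_c$ for the value of $\gamma$ on the class $c$, and arguing in the same way for $-\gamma$, we get
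\[
W_2^2(\rho_{\pm\gamma},\mu_\xi) \le M(\xi) \mp S, \quad S := \frac{2\varepsilon}{K}\sum_c\re(\gamma_c\bar{\xi}_c).
\]
Thus $R_Q(\rho_\gamma,\rho_{-\gamma}) \le \E[M(\xi)]-\E|S|$. The sum $S$ is centered and has variance $\sigma_0^2/4$. Lemma \ref{lem: clt} gives $\E|S| \ge \sigma_0\E[G_+] - 2\varepsilon/K$, which proves (i).

\underline{Proof of (ii)}. We first analyze one center $\rho$. Expectations over couplings are denoted by $\sfE$, and $\E$ refers to $\xi$. Let $(w,z) \sim \rho$, and let $s$ be uniform on $U$ and such that $(w,20s)$ is an optimal coupling of its marginals. Let $z^\circ$ be the projection of $z$ onto $\{\|z\| \le 3\}$, and let $z^*$ be a point of $\Gamma^2$ nearest to $z^\circ$, with ties broken in a fixed order. Put $\gamma^* := z_1^*/z_0^*$ and $m_c := \sfE[\gamma^* \mid [s]=c]$. Define
\[
A := \sfE\|w-20s\|^2 + \sfE\|z-z^\circ\|^2, \quad B := \sfE\|z^\circ-z^*\|^2,
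\]
\[
H := \sfE|\gamma^*-m_{[s]}|^2 = 1-\frac1K\sum_c|m_c|^2.
\]
None of these objects depends on $\xi$. If $\gamma_c \in \Gamma$ is nearest to $m_c$, then $|\gamma^*-\gamma_{[s]}| \le 2|\gamma^*-m_{[s]}|$. The law of $(20s,z_0^*,z_0^*\gamma_{[s]})$ belongs to $\calI$, so
\begin{equation}
\min_{\rho' \in \calI}W_2^2(\rho,\rho') \le 12(A+B+H).
\label{eq: close}
\end{equation}

Fix $\xi$. By gluing, add $(20s',z') \sim \mu_\xi$ to the probability space so that it is optimally coupled with $(w,z)$. Since $s'$ is uniform on $U$, we have $\sfE\|w-20s\|^2 \le \sfE\|w-20s'\|^2$. Hence the probability that $s' \ne s$ is at most
\[
\sfE\|s-s'\|^2 \le \frac{1}{100}\sfE\|w-20s'\|^2.
\]
The projection inequality gives $\|z-z'\|^2 \ge \|z-z^\circ\|^2 + \|z^\circ-z'\|^2$. The quantity $\dist(z^\circ,\Gamma y_{\xi_{[s]}})^2$ is at most $\|z^\circ-z'\|^2$ when $s'=s$, and it is always at most $36$. Therefore
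\begin{equation}
W_2^2(\rho,\mu_\xi) \ge \frac{A}{2} + \sfE\big[\dist(z^\circ,\Gamma y_{\xi_{[s]}})^2\big] = \frac{A}{2} + M(\xi) + S(\xi) + E(\xi),
\label{eq: minorant}
\end{equation}
where, by the last claim of Lemma \ref{lem: local},
\[
S(\xi) := -\frac{2\varepsilon}{K}\sum_c\re(m_c\bar{\xi}_c), \quad E(\xi) := \frac1K\sum_c\sfE\big[\psi_{\xi_c}(z^\circ)-\psi_{\xi_c}(z^*) \bigm| [s]=c\big].
\]
The summands of $E$ are independent. The other claims of Lemma \ref{lem: local} give $\E[E] \ge \varepsilon B/20$ and $\Var(E) \le 144B/K$. Set $F := (\varepsilon B/40-E)_+$. If $B=0$, then $F=0$. If $B>0$, the inequality $(x-a)_+ \le x^2/(4a)$ for $a>0$ shows that
\[
\E[F] \le \E\big[(\E[E]-E-\varepsilon B/40)_+\big] \le \frac{10\Var(E)}{\varepsilon B} \le \frac{1440}{\varepsilon K}.
\]

We now apply this to both centers, and mark the corresponding objects by $j=1,2$. Put $q_j := \varepsilon(A_j+B_j)/40$. We may assume that $q := q_2-q_1 \ge 0$. By (\ref{eq: minorant}),
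\[
W_2^2(\rho_j,\mu_\xi) \ge M + q_j + S_j - F_j.
\]
Since $\min_j(q_j+S_j) = q_1+S_1-(S_1-S_2-q)_+$ and $\E[S_1]=0$, Lemma \ref{lem: clt} yields
\begin{equation}
R_Q(\brho) \ge \E[M] + q_1 - \E\big[(\sigma G-q)_+\big] - \frac{4\varepsilon}{K} - \frac{2880}{\varepsilon K},
\label{eq: gaussian}
\end{equation}
where
\[
\sigma^2 := \Var(S_1-S_2) = \frac{\varepsilon^2}{K^2}\sum_c|m_{1,c}-m_{2,c}|^2 \le \sigma_0^2\Big(1-\frac{H_1+H_2}{2}\Big).
\]
In particular, $\sigma_0-\sigma \ge \sigma_0(H_1+H_2)/4$. The variable $\sigma_0G_+-(\sigma G-q)_+$ is nonnegative. On the event $\{G \ge 1\}$, which has probability greater than $1/7$, it is at least $\sigma_0 \wedge (\sigma_0-\sigma+q)$. So (\ref{eq: gaussian}) implies
\[
R_Q(\brho) \ge R_0 + \frac17\big\{ \sigma_0 \wedge (\sigma_0-\sigma+q_2) \big\} - \frac{2881}{\varepsilon K}.
\]
Finally, $\varepsilon \ge \sigma_0$ and (\ref{eq: close}) give
\[
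\sigma_0-\sigma+q_2 \ge \frac{\sigma_0}{40}\max_j(A_j+B_j+H_j) \ge \frac{\sigma_0}{480}\sfd(\brho)^2.
\]
This proves (ii).
\end{proof}

Let $\calV := \{0,\dots,\lfloor (p-1)/D \rfloor\}^D$, so that $|\calV| \ge (p/D)^D$. The third lemma constructs transport problems that decode a message indexed by $\calV$.

\begin{lemma}
\label{lem: query}
There are finitely supported probability measures $\mu_{v,a}$ and numbers $b_{v,a} \ge 0$, indexed by $v \in \calV$ and $a \in \F_p$, with the following properties.
\begin{enumerate}
\item[(i)] For $\rho \in \calI$ and $v \in \calV$, the difference $W_2^2(\rho,\mu_{v,a})-b_{v,a}$ is nonnegative for all $a$, and it is at least $\tau$ for all but at most one $a$.
\item[(ii)] For every $\theta: \calV \to \F_p$, there is a periodic $\gamma$ such that $W_2^2(\rho_\gamma,\mu_{v,\theta(v)}) = b_{v,\theta(v)}$ for all $v \in \calV$.
\item[(iii)] The measures $\mu_{v,a}$, the measures $\mu_\xi$, and the elements of $\calI$ are supported in the centered ball of radius $\sfr := C_dp^3$, where $C_d \ge 1$ depends only on $d$.
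\end{enumerate}
\end{lemma}

\begin{proof}
Fix $v \in \calV$, and write $\sfe(a) := \exp(2\pi \mathrm{i}a/p) \in \Gamma$. A \textit{node} is a triple
\[
(x,\ell,\zeta) \in \Z^D \times \{0,\dots,p\} \times \Gamma,
\]
and $\ell$ is its \textit{level}. We identify this node with the point $Y \in \R^d$ whose $w$-part is $(x,\ell-\langle v,x \rangle)/20$, and whose $z$-part is $(\zeta,0)$ for even $\ell$ and $(0,\zeta)$ for odd $\ell$. Distinct nodes give distinct points. For $X = (20u,20t,z_0,z_1)$ with $(u,t) \in U$ and $z \in \Gamma^2$, define
\[
\chi(X,Y) := \|u-tv-x\|^2 + (t-\ell)(t+1-\ell) + |z_{\ell \bmod 2}-\zeta|^2.
\]
The first two terms are nonnegative integers. Thus $\chi(X,Y)=0$ if $Y$ is one of the nodes
\[
\mathrm{tail}(X) := (u-tv,t,z_{t \bmod 2}), \quad \mathrm{head}(X) := (u-tv,t+1,z_{(t+1) \bmod 2}),
\]
and $\chi(X,Y) \ge 2\kappa$ otherwise. Expanding the squares gives
\[
\chi(X,Y) = \|u-tv\|^2+t(t+1) + \|x\|^2+\ell(\ell-1)+2 - 2\langle X,Y \rangle.
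\]
Since $\|X\|^2$ depends only on the site $(u,t)$, the difference $\|X-Y\|^2-\chi(X,Y)$ is the sum of a function of the site and a function of the node.

Call $x \in \Z^D$ \textit{complete} if $(x+tv,t) \in U$ for $t=0,\dots,p-1$. Since $0 \le tv_i \le p^2/D$, the number of complete $x$ is at least
\begin{equation}
(2p^2)^D\Big(1-\frac{1}{2D}\Big)^D \ge \frac{|U|}{2p}.
\label{eq: complete}
\end{equation}
Start with the $2p|U|$ nodes $(u-tv,t,\zeta)$, where $(u,t) \in U$ and $\zeta \in \Gamma$. For each complete $x$, remove $(x,0,1)$ and insert $(x,p,\sfe(a))$. Let $\mu_{v,a}$ be uniform on the resulting set. On this set, $|x_i| \le 2p^2$ for all $i$ and $|\langle v,x \rangle| \le 2p^3$, which gives (iii). All elements of $\calI$ have the same site marginal. Hence there is a number $b_{v,a}$ such that
\begin{equation}
W_2^2(\rho,\mu_{v,a}) = b_{v,a} + \min_\pi\int \chi \, d\pi, \quad \rho \in \calI,
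\label{eq: reduced}
\end{equation}
where $\pi$ ranges over the couplings of $\rho$ and $\mu_{v,a}$.

\underline{Proof of (i)}. Nonnegativity follows from (\ref{eq: reduced}). Suppose that $\rho$ is supported in $Z_\gamma$. Regard each $X \in Z_\gamma$ as an arc from $\mathrm{tail}(X)$ to $\mathrm{head}(X)$. Every node is the tail of at most one arc and the head of at most one arc, and each arc increases the level by one. A connected component of this graph therefore contains at most one node of each level. Let $\Lambda$ map each node and each arc to its component. Since $\chi(X,Y) \ge 2\kappa$ whenever $\Lambda(X) \ne \Lambda(Y)$,
\[
W_2^2(\rho,\mu_{v,a}) - b_{v,a} \ge 2\kappa \, d_{\mathrm{TV}}(\Lambda_{\#}\rho,\Lambda_{\#}\mu_{v,a}).
\]
For $a \ne a'$, the measures $\mu_{v,a}$ and $\mu_{v,a'}$ differ only in their atoms of level $p$. All these atoms lie in different components. By (\ref{eq: complete}),
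\[
d_{\mathrm{TV}}(\Lambda_{\#}\mu_{v,a},\Lambda_{\#}\mu_{v,a'}) \ge \frac{|U|}{2p} \cdot \frac{1}{2p|U|} = \frac{1}{4p^2}.
\]
By the triangle inequality, $d_{\mathrm{TV}}(\Lambda_{\#}\rho,\Lambda_{\#}\mu_{v,a}) < 1/(8p^2)$ for at most one $a$. This proves (i).

\underline{Proof of (ii)}. By interpolation on the product set $\calV$, there is a polynomial $f(u) = \sum_\lambda f_\lambda u^\lambda$ over $\F_p$ that agrees with $\theta$ on $\calV$ and has degree at most $\lfloor (p-1)/D \rfloor$ in each variable. Its total degree is at most $p-1$. Define
\[
h(u,t) := -\sum_\lambda f_\lambda u^\lambda t^{p-1-|\lambda|}, \quad \gamma(u,t) := \sfe\big((-1)^th(u,t)\big), \quad (u,t) \in U.
\]
The function $\gamma$ is periodic, because a class determines $t \in \{0,\dots,p-1\}$ and $u$ modulo $p$. For any $x$ and $v \in \calV$, the polynomial $t \mapsto h(x+tv,t)$ has degree at most $p-1$, and its coefficient of $t^{p-1}$ is $-f(v)$. In $\F_p$, the sum $\sum_{t}t^j$ equals $0$ for $0 \le j < p-1$ and $-1$ for $j=p-1$. Thus
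\begin{equation}
\sum_{t=0}^{p-1}h(x+tv,t) = \theta(v).
\label{eq: RM}
\end{equation}

For either parity of $t$, an arc of $Z_\gamma$ at the site $(u,t)$ multiplies $\zeta$ by $\sfe(h(u,t))$. By (\ref{eq: RM}), for each complete $x$, the path that starts at $(x,0,1)$ ends at $(x,p,\sfe(\theta(v)))$. Send the arcs on these paths to their heads, and all other arcs to their tails. This is a bijection from $Z_\gamma$ onto the support of $\mu_{v,\theta(v)}$ along which $\chi$ vanishes. Now (ii) follows from (\ref{eq: reduced}). Since $\theta$ is arbitrary, it also follows that $b_{v,a} \ge 0$.
\end{proof}

We can now combine the two families of measures.

\begin{proof}[Proof of Theorem \ref{thm: lower}]
We first treat $k=2$ and then reduce the general case to it.

\medskip

\textbf{Step 1}. Let $k=2$. Constants in this step depend only on $d$, and all measures are supported in the centered ball of radius $\sfr$. On this ball, (\ref{eq: lipschitz}) holds with $4\sfr$ in place of $2$. For a codebook $\brho$, set
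\[
J_{v,a}(\brho) := g_{\brho}(\mu_{v,a}) - b_{v,a} + 4\sfr\,\sfd(\brho).
\]
Comparing each center with a nearest element of $\calI$ and using Lemma \ref{lem: query}~(i), we see that $J_{v,a}(\brho) \ge 0$ for all $a$, and that $J_{v,a}(\brho) \ge \tau$ for all but at most two $a$. Hence
\begin{equation}
\frac1p\sum_{a \in \F_p}J_{v,a}(\brho) \ge \frac{\tau}{2}, \quad v \in \calV.
\label{eq: guess}
\end{equation}

Put $\eta := c_1\tau\sigma_0/(64\sfr^2) \le 1/2$. We claim that
\begin{equation}
\frac{c_1\sigma_0}{2}(1 \wedge x^2) - 4\eta\sfr x \ge -\frac{\eta\tau}{8}, \quad 0 \le x \le 2\sfr.
\label{eq: tradeoff}
\end{equation}
For $x \le 1$, minimizing the quadratic gives the bound $-8\eta^2\sfr^2/(c_1\sigma_0) = -\eta\tau/8$. For $x>1$, the left-hand side is at least $c_1\sigma_0/2-8\eta\sfr^2 \ge 0$. Since $\sfd(\brho) \le 2\sfr$, Lemma \ref{lem: rigidity}~(ii) and (\ref{eq: tradeoff}) imply
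\begin{equation}
(1-\eta)R_Q(\brho) - 4\eta\sfr\,\sfd(\brho) \ge (1-\eta)R_0 - \frac{\eta\tau}{8} - \frac{C_1}{\varepsilon K}.
\label{eq: base}
\end{equation}

For $\theta: \calV \to \F_p$, define
\[
P_\theta := (1-\eta)Q + \frac{\eta}{|\calV|}\sum_{v \in \calV}\delta_{\mu_{v,\theta(v)}}.
\]
Take $\gamma$ from Lemma \ref{lem: query}~(ii). By Lemma \ref{lem: rigidity}~(i), the codebook $(\rho_\gamma,\rho_{-\gamma})$ shows that
\[
V_2(P_\theta) \le (1-\eta)R_0 + \frac{C_1}{\varepsilon K} + \frac{\eta}{|\calV|}\sum_v b_{v,\theta(v)}.
\]
Together with (\ref{eq: base}), this gives, for every $\brho$,
\begin{equation}
R_{P_\theta}(\brho)-V_2(P_\theta) \ge \frac{\eta}{|\calV|}\sum_v J_{v,\theta(v)}(\brho) - \frac{\eta\tau}{8} - \frac{2C_1}{\varepsilon K}.
\label{eq: excess}
\end{equation}

Draw $\theta$ uniformly at random. Generate each observation by first choosing a label, which is $Q$ with probability $1-\eta$ and each $v \in \calV$ with probability $\eta/|\calV|$. Let $O \subset \calV$ be the set of labels in $\calV$ that occur. Suppose that
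\begin{equation}
n\eta \le |\calV|/2,
\label{eq: sample size}
\end{equation}
so that $\E|O| \le |\calV|/2$. Conditionally on the labels, the observations and any auxiliary randomness, an estimator $\tilde{\brho}$ is fixed, while $\theta(v)$ is uniform on $\F_p$ for $v \notin O$. Use (\ref{eq: guess}) for $v \notin O$ and nonnegativity of $J_{v,a}$ for $v \in O$. Then (\ref{eq: excess}) yields
\[
\E\big[ R_{P_\theta}(\tilde{\brho})-V_2(P_\theta) \big] \ge \frac{\eta\tau}{8} - \frac{2C_1}{\varepsilon K}.
\]

It remains to choose $p$. We have $K = p^{d-4}$ and
\begin{equation}
\eta \asymp p^{-12}K^{-1/2}, \quad \eta\tau \asymp p^{-16}K^{-1/2}, \quad \frac{1}{\varepsilon K} \asymp \frac{p^2}{K}, \quad \frac{|\calV|}{\eta} \gtrsim p^{(3d+10)/2}.
\label{eq: orders}
\end{equation}
Since $d \ge 41$, $1/(\varepsilon K) = o(\eta\tau)$ as $p \to \infty$. By Bertrand's postulate, there is a prime $p \lesssim n^{2/(3d+10)}$ for which (\ref{eq: sample size}) holds and $2C_1/(\varepsilon K) \le \eta\tau/16$. Scaling by $1/(2\sfr)$ maps our ball onto $\calX$ and divides all losses by $4\sfr^2$. We conclude that
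\[
\calM_{n,2,d} \ge \frac{\eta\tau}{64\sfr^2} \asymp p^{-(d+40)/2} \gtrsim n^{-\frac{d+40}{3d+10}}.
\]

\medskip

\textbf{Step 2}. Let $k \ge 3$. Fix a unit vector $e \in \R^d$, and put $x_i := 8i\sqrt{k}\,e$ for $i=1,\dots,k-2$. For a law $P$ on $\calP(\calX)$, let $P'$ draw from $P$ with probability $1/2$, and otherwise return one of the measures $\delta_{x_i}$ uniformly at random. We regard $P'$ as a law on measures on the centered ball of radius $8k^{3/2}$. Then $V_k(P') \le V_2(P)/2 \le 1/2$.

Let $\brho'$ be a codebook with $k$ centers. If some $\delta_{x_i}$ has no center within distance $2\sqrt{k}$, then $R_{P'}(\brho') \ge 2$, and we set $\brho = (\delta_0,\delta_0)$. Otherwise, choose the first such center for each $i$. These $k-2$ centers are distinct, and each is at distance greater than one from all of $\calP(\calX)$. Let $\brho$ consist of the remaining two centers, projected onto $\calX$. In both cases,
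\[
R_{P'}(\brho')-V_k(P') \ge \frac12\big\{ R_P(\brho)-V_2(P) \big\}.
\]
The map $\brho' \mapsto \brho$ does not depend on $P$, and $n$ draws from $P'$ can be simulated from $n$ draws from $P$. After rescaling, $\calM_{n,k,d} \gtrsim k^{-3}\calM_{n,2,d}$, which finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop: bias}}
Keep the notation of Section \ref{sec: proof lower}. Let $P$ be the average of $P_\theta$ over all $\theta$, and let $\bar{b}$ be the average of $b_{v,a}$ over $\calV \times \F_p$. By (\ref{eq: guess}) and (\ref{eq: base}),
\[
V_2(P) \ge (1-\eta)R_0 + \eta\bar{b} + \frac{3\eta\tau}{8} - \frac{C_1}{\varepsilon K}.
\]
Label each observation by $Q$ or by the pair $(v,a)$ that generated it. Let $\theta(v)$ be the value of $a$ at the first occurrence of $v$, and let $\theta(v) = 0$ if $v$ does not occur. Take the corresponding $\gamma$ from Lemma \ref{lem: query}~(ii). The codebook $(\rho_\gamma,\rho_{-\gamma})$ depends only on the labels, so Lemma \ref{lem: rigidity}~(i) bounds its conditional expected loss on each observation labeled $Q$.

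On an observation labeled $(v,a)$, the loss is at most $b_{v,a}$ if $v$ has not occurred earlier, and at most $4\sfr^2 \le b_{v,a}+4\sfr^2$ otherwise. An earlier occurrence has conditional probability at most $n\eta/|\calV|$. If $4\sfr^2n\eta/|\calV| \le \tau/8$, it follows that
\[
\E[V_2(P_n)] \le (1-\eta)R_0 + \eta\bar{b} + \frac{\eta\tau}{8} + \frac{C_1}{\varepsilon K}.
\]
By (\ref{eq: orders}) and $\tau/\sfr^2 \asymp p^{-10}$, this condition and $2C_1/(\varepsilon K) \le \eta\tau/8$ both hold for some prime $p \lesssim n^{2/(3d-10)}$. The bias is then at least $\eta\tau/8$. After rescaling, it is $\gtrsim p^{-(d+40)/2}$, as required. \qed

\subsection{Proof of Theorem \ref{thm: deviation}}
We may again assume $\varphi_n<1$. Apply (\ref{eq: chain tail}) with the choices made in the proof of Theorem \ref{thm: upper}. The terms that do not involve $t$ contribute $O(\varphi_n)$, as shown there. Since $B_l \le 2$, the others are at most a constant multiple of
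\[
\sqrt{\frac{t}{n}}\sum_{l=0}^L2^{-l/2} + \frac{(L+1)t}{n}.
\]
The claim follows from $L+1 \lesssim \log n$. \qed

\appendix

\section{Technical tools}
\label{sec: tools}

\subsection{Three known results}
The first result follows from Theorems 2.1 and 2.2 in \cite{Csi75}.

\begin{lemma}
\label{lem: projection}
Let $\calC$ be a closed convex set of probability measures on a finite set, and let $a$ be a probability measure such that $\KL(\cdot \mid a)$ is finite somewhere on $\calC$. Then $\KL(\cdot \mid a)$ has a unique minimizer $\Pi_{\calC}(a)$ on $\calC$, and $\KL(\rho \mid \Pi_{\calC}(a)) \le \KL(\rho \mid a)$ for all $\rho \in \calC$.
\end{lemma}

The second combines Bronshtein's entropy estimate for convex functions with Dudley's bound. See the proof of Theorem 2 in \cite{CRL20}.

\begin{lemma}
\label{lem: convex}
Let $\rho^{(m)}$ be the empirical measure of $m \ge 1$ independent draws from $\rho \in \calP(\calX)$. Then
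\[
\E\|\rho^{(m)}-\rho\|_{\calF} \le r_m := Cm^{-2/(d \vee 4)}\log(2m),
\]
where $C$ depends only on $d$.
\end{lemma}

The third is a consequence of the mean central limit theorem \cite[Theorem 1.1]{Gol10}. For $\sigma > 0$, that theorem bounds the left-hand side below by $\sigma^{-2}\sum_i\E|X_i|^3$.

\begin{lemma}
\label{lem: clt}
Let $X_1,\dots,X_m$ be independent centered random variables with $|X_i| \le b$, let $\sigma^2 = \sum_i\Var(X_i)$, and let $G$ be standard normal. For every $1$-Lipschitz $f: \R \to \R$,
\[
\Big| \E\Big[f\Big(\sum_iX_i\Big)\Big] - \E[f(\sigma G)] \Big| \le b.
\]
\end{lemma}

\subsection{Maximal inequality under sample compression}
The following is a Bernstein-type version of the usual compression bound \cite{LW86}.

\begin{lemma}
\label{lem: compression}
Let $\calJ$ be a finite deterministic set. For each $\iota \in \calJ$, let $I_\iota \subset \{1,\dots,n\}$ be a deterministic set of size at most $s$. Let $h_\iota$ be a random function on $\calP(\calX)$, bounded by $B$ in absolute value, that is determined measurably by $(\mu_i)_{i \in I_\iota}$. Given $v,t>0$, put $H = \log|\calJ|+s+t$. With probability at least $1-e^{-t}$, every $\iota$ with $P_nh_\iota^2 \le v$ satisfies
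\[
(P-P_n)h_\iota \le 2\sqrt{\frac{vH}{n}} + \frac{2BH}{n}.
\]
\end{lemma}

\begin{proof}
Fix $0<\lambda \le 1/(2B)$ and $\iota \in \calJ$, and write $h = h_\iota$. Condition on $(\mu_i)_{i \in I_\iota}$. Since $e^{-x-x^2} \le 1-x$ for $|x| \le 1/2$, the variables
\[
\exp\big\{ \lambda Ph - \lambda h(\mu_i) - \lambda^2h(\mu_i)^2 \big\}, \quad i \notin I_\iota,
\]
are conditionally independent with means at most one. For $i \in I_\iota$, the same expression is at most $e^{2\lambda B} \le e$. Hence
\[
\E\big[\exp\{ n\lambda(P-P_n)h - n\lambda^2P_nh^2 \}\big] \le e^s.
\]
By Markov's inequality and a union bound, with probability at least $1-e^{-t}$,
\[
(P-P_n)h_\iota \le \lambda P_nh_\iota^2 + \frac{H}{n\lambda} \quad \text{for all } \iota \in \calJ.
\]
Choose $\lambda = (2B)^{-1} \wedge \sqrt{H/(nv)}$.
\end{proof}

\end{document}
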